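\documentclass[reqno,11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\MTub}{MTub}
\DeclareMathOperator{\Cat}{Cat}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\tors}{\mathsf{tors}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\ci}{\mathcal{I}}
\newcommand{\cj}{\mathcal{J}}
\newcommand{\cn}{\mathcal{N}}

\title[Quotients of lattices of maximal tubings]{Every quotient of a semidistributive lattice of maximal tubings is polytopal}
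\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The maximal tubings of the cycle graph, ordered by flips, are known to form a semidistributive and congruence uniform lattice. We strengthen this result by showing that every lattice quotient of this poset is the oriented graph of an explicit deformation of the cyclohedron. More generally, whenever the maximal tubings of a graph form a semidistributive lattice, we construct a single realization of the graph associahedron that deforms to all of the lattice quotients. Semidistributivity cannot be omitted. The proofs rest on a labeling of flips by tubes and on a piecewise linear map that straightens the normal fan. We also count the congruences for the cycle graph, and show that its lattice is not a lattice of torsion classes once there are at least four vertices.
\end{abstract}

\maketitle
\tableofcontents

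\section{Introduction}\label{sec:intro}

Let $G$ be a connected simple graph on $[n]=\{1,\dots,n\}$. A \emph{tube} is a nonempty set of vertices inducing a connected subgraph. A \emph{tubing} is a set of tubes, including $[n]$, any two of which are nested or have disconnected union. Tubings index the faces of a simple polytope $P_G$, the \emph{graph associahedron} \cite{CD,Pos}. Orienting the edges of $P_G$ in the direction $(n,n-1,\dots,1)$ gives the Hasse diagram of the \emph{poset of maximal tubings} $\MTub(G)$. The complete graph $K_n$ gives the weak order on permutations, and the path $P_n$ with edges $\{k,k+1\}$ gives the Tamari lattice.

Barnard and McConville \cite{BM} determined when the natural map from the weak order onto $\MTub(G)$ is a lattice quotient map. For $n\ge4$ this fails for the cycle $C_n=P_n\cup\{\{1,n\}\}$. Nevertheless, Adenbaum, Barnard, Hlavacek, Kagy, Lesnevich, Nasr and Waddle \cite{ABH} proved that $\MTub(C_n)$ is a semidistributive, congruence uniform lattice. They also found one quotient of it that comes from a polytope, namely the Tamari lattice. G\'elinas and Yang \cite{GY} later characterized the cyclic interval hypergraphs whose posets are lattices, extending both the lattice theorem of \cite{ABH} and work of Bergeron and Pilaud \cite{BP}.

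In this paper we strengthen the conclusion of \cite{ABH} so that it covers all lattice quotients. A \emph{deformation} of a polytope $P$ is a polytope $Q$ whose normal fan coarsens that of $P$, so there is a natural surjection from the vertices of $P$ to those of $Q$. Suppose that a linear function orients the graph of $P$ as the Hasse diagram of a lattice $L$. We say that $Q$ \emph{realizes} a lattice congruence $\theta$ of $L$ if the fibers of this surjection are the classes of $\theta$. The edges of $Q$ and the covers of $L/\theta$ are then both the images of the uncontracted edges of $P$. Hence the same linear function orients the graph of $Q$ as the Hasse diagram of $L/\theta$. Write $\Cat_k=\frac1{k+1}\binom{2k}{k}$.

\begin{thma}[Theorem~\ref{thm:cycle} and Corollary~\ref{cor:count}]
For $n\ge3$, every congruence of the lattice $\MTub(C_n)$ is realized by a deformation of the cyclohedron $P_{C_n}$, namely by an explicit Minkowski sum of simplices and rank two matroid polytopes. The number of congruences is
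\[
\Cat_n+\Cat_{n-1}-2^{n-2}+\sum_{k=2}^{n-1}2^{n-1-k}\Cat_k .
\]
\end{thma}

Our main result extends the polytopality statement to every graph for which $\MTub(G)$ is a semidistributive lattice. We recognize these graphs by a rewriting condition that we call \emph{confluence} (Definition~\ref{def:confluent}). In this generality the deformations of $P_G$ do not suffice, and the graph associahedron has to be realized differently.

\begin{thmb}[Theorem~\ref{thm:main}]
The following are equivalent for a connected graph $G$.
\begin{enumerate}
\item $\MTub(G)$ is a semidistributive lattice.
\item $G$ is confluent.
\item $\MTub(G)$ is a congruence uniform lattice, and there is a polytope $\widetilde P_G$, combinatorially equivalent to $P_G$ and oriented in the same way by a linear function, such that every congruence of $\MTub(G)$ is realized by a deformation of $\widetilde P_G$.
\end{enumerate}
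When these hold, one can take $\widetilde P_G=P_G$ if and only if $G$ contains all edges of $P_n$.
\end{thmb}

Confluence of $C_n$ takes a few lines to check (Example~\ref{ex:cycle}), and our proofs do not use \cite{ABH}. Thus Theorem~B contains the lattice, semidistributivity and congruence uniformity theorems of that paper. One would like to assume only that $\MTub(G)$ is a lattice, but then polytopality is false.

\begin{thmc}[Theorem~\ref{thm:counter}]
There is a graph $G$ such that $\MTub(G)$ is a lattice with a quotient whose Hasse diagram is not the graph of any polytope.
\end{thmc}

The closest earlier work on quotients concerns $G=K_n$. Reading \cite{Rea05} showed that each congruence of the weak order defines a fan, and Pilaud and Santos \cite{PS} proved that this fan is polytopal. Padrol, Pilaud and Ritter \cite{PPR} realized these fans by Minkowski sums of \emph{shard polytopes} and treated type~B. See \cite{Pil,PP} for acyclic reorientation lattices and the $s$-weak order. In all of these settings the walls of the fan are grouped into \emph{shards}, each of which lies in a hyperplane. Tubing lattices have shards too (Definition~\ref{def:shard}), but they can be bent, and controlling the bends is the main difficulty here. For the cycle the bends cannot be removed. The same argument gives a negative answer to the question in \cite{ABH} about torsion classes.

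\begin{thmd}[Theorem~\ref{thm:bent}]
Let $n\ge4$. In no complete fan combinatorially equivalent to the normal fan of $P_{C_n}$ does every shard lie in a hyperplane. Moreover, $\MTub(C_n)$ is not isomorphic to $\tors\Lambda$ for any finite-dimensional algebra $\Lambda$.
\end{thmd}

Section~\ref{sec:tubings} describes the edges and $2$-faces of $P_G$. In Section~\ref{sec:labels} we define confluent graphs and label their shards by tubes, and in Section~\ref{sec:lattice} we deduce the lattice property and describe the congruences. Section~\ref{sec:straight} constructs the straightening map, which we use in Section~\ref{sec:polytopes} to prove Theorem~B. Theorems~A and~D are proved in Section~\ref{sec:cycle}, and Theorem~C in Section~\ref{sec:counter}. We close with the questions that remain open.

\section{Graphs and maximal tubings}\label{sec:tubings}

Throughout, $G$ is connected and $n\ge2$. Nothing is lost, since $\MTub(G)$ is in general a product over the components of $G$, and quotients of a finite product of lattices are products of quotients. We write $[i,j]=\{i,\dots,j\}$ and call $[\min S,\max S]$ the \emph{span} of a set $S$. A vertex $k$ \emph{separates} $i$ from $j$ in a tube $S$ if $i$ and $j$ lie in different components of $S\setminus\{k\}$. Among three vertices of $S$, at most one separates the other two.

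We use the following standard facts \cite{CD,Pos,BM}. Let $V=\{h\in\R^n:\sum_v h_v=0\}$. For nonempty $R\subseteq[n]$, the function $m_R(h)=\max_{v\in R}h_v$ is the support function of the simplex $\Delta_R=\conv\{\mathbf e_v:v\in R\}$. The polytope $P_G$ is the Minkowski sum of $\Delta_R$ over all tubes $R$. It is simple of dimension $n-1$, with one facet for each proper tube. Let $\cn_G$ be its normal fan in $V$. For every tube $R$, the function $m_R$ is linear on each cone of $\cn_G$. A vector $h\in V$ selects the face whose tubing consists of the components of the sets $\{v:h_v\le t\}$, $t\in\R$. The normal cone of an edge is called its \emph{wall}. Finally, the vertices of any face form an interval of $\MTub(G)$ \cite[\S2.4]{BM}.

\subsection{Edges and 2-faces}

\begin{definition}
A \emph{marked tube} $(S;i,j)$ is a tube $S$ with two of its vertices $i<j$. The tubing of an edge of $P_G$ has exactly one tube $S$ with two vertices $i<j$ that lie in no smaller tube. We call $(S;i,j)$ the \emph{type} of the edge.
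\end{definition}

Every marked tube occurs as a type. In the relative interior of a wall of type $(S;i,j)$, the value $h_i=h_j$ is larger than the other coordinates in $S$ and smaller than the coordinates of the neighbors of $S$. The edge is directed from the side $h_i<h_j$ to the side $h_i>h_j$. This gives the following observation, which also underlies \cite[\S2.4]{BM}.

\begin{lemma}\label{lem:top}
Along an edge of type $(S;i,j)$, the vertex of a tube $R$ at which $h$ is largest changes from $j$ to $i$ if $\{i,j\}\subseteq R\subseteq S$. Otherwise it does not change.
\end{lemma}

The boundary of a $2$-face consists of two directed paths, its \emph{sides}. There are two kinds of $2$-faces. If two tubes of the tubing each have two vertices lying in no smaller tube, the face is a parallelogram, and parallel edges have the same type. Otherwise one tube $S$ has three such vertices $a<b<c$, and the face has \emph{type} $(S;a,b,c)$. Every such type occurs. Running through the six orders of $h_a,h_b,h_c$, we find that the edges along the two sides have types
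\begin{equation}\label{eq:sides}
\begin{gathered}
(S\setminus c;a,b),\quad (S;a,c),\quad (S\setminus a;b,c),\\
(S;b,c),\quad (S\setminus b;a,c),\quad (S;a,b).
\end{gathered}
\end{equation}
In $(S\setminus k;i,j)$ the tube is understood to be the component of $S\setminus\{k\}$ containing $i$ and $j$, and the term is omitted if $k$ separates $i$ from $j$. At most one term is omitted, so every side has at least two edges.

\subsection{Shards}

\begin{definition}\label{def:shard}
The first and last edges of the sides of a $2$-face are its \emph{outer} edges, and the others are its \emph{middle} edges. The first edge of one side is \emph{opposite} to the last edge of the other. A \emph{shard} is a class of edges, or of their walls, under the equivalence relation generated by opposition.
\end{definition}

The name is borrowed from Reading \cite{Rea03}. The edges of a given type are the parallel edges of a face that is a prism, so they lie in one shard. By \eqref{eq:sides}, the outer edges of a face of type $(S;a,b,c)$ lie in the shards of $(S;a,b)$ and $(S;b,c)$. The face has a middle edge of type $(S;a,c)$ when neither $a$ nor $c$ separates the other two vertices, and one of type $(S\setminus b;a,c)$ when $b$ does not separate $a$ from $c$.

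Call an edge \emph{irreducible} if no other edge has the same head. Let $N$ be the number of tubes with at least two vertices.

\begin{lemma}\label{lem:count}
Exactly $N$ vertices of $P_G$ have in-degree one, and exactly $N$ have out-degree one. Every shard contains an irreducible edge.
\end{lemma}

\begin{proof}
The outgoing edges at a vertex of in-degree one span a facet. This gives a bijection onto the facets that avoid the source of $P_G$. There are $N+n-1$ facets, and $n-1$ of them contain the source. The second count is dual. An edge that is not irreducible is a last edge of some $2$-face, and the opposite edge has a lower head. Repeating this step leads to an irreducible edge.
\end{proof}

\begin{proposition}\label{prop:forcing}
Suppose that $\MTub(G)$ is a lattice. A set of edges is the set contracted by a congruence if and only if it is a union of shards and, whenever it contains an outer edge of a $2$-face, it contains all middle edges of that face.
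\end{proposition}

\begin{proof}
Two edges with a common tail or head span a $2$-face, which is an interval. So the lattice is polygonal, and its polygons are the $2$-faces. The statement is now Reading's description of congruences of finite polygonal lattices \cite[Theorem~9-6.5]{Rea16}.
\end{proof}

\section{Labeling shards by tubes}\label{sec:labels}

This section gives a procedure that turns a marked tube into a tube, and works out what follows when the result is unique.

\begin{definition}\label{def:confluent}
Let $(S;i,j)$ be a marked tube and $k\in S\setminus[i,j]$. The \emph{move at $k$} replaces $(S;i,j)$ by
\[
\begin{cases}
(S\setminus k;i,j)&\text{if $k$ does not separate $i$ from $j$ in $S$,}\\
(S;k,j)&\text{if $k$ separates them and $k<i$,}\\
(S;i,k)&\text{if $k$ separates them and $k>j$.}
\end{cases}
\]
Each move decreases $|S\setminus[i,j]|$, so every maximal sequence of moves ends at a \emph{terminal} marked tube $(T;\min T,\max T)$. The graph $G$ is \emph{confluent} if $T$ always depends only on $(S;i,j)$. In that case $\ell(S;i,j)\coloneqq T$ is the \emph{label} of $(S;i,j)$ and of the edges of this type.
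\end{definition}

By \eqref{eq:sides}, the moves are exactly the oppositions in faces of type $(S;a,b,c)$. Hence every shard contains a terminal type, and $G$ is confluent if and only if every shard contains just one. In that case the labels identify the shards with the $N$ tubes having at least two vertices.

\begin{example}\label{ex:cycle}
The graph $K_n$ is confluent with $\ell(S;i,j)=S\cap[i,j]$. These labels are Reading's arcs \cite{Rea15}. The cycle $C_n$ is confluent with
\[
\ell(S;i,j)=\begin{cases}[i,j]&\text{if }[i,j]\subseteq S,\\ S&\text{otherwise.}\end{cases}
\]
Indeed, in the first case no vertex outside $[i,j]$ separates $i$ from $j$. In the second case $S$ is a path on which every vertex outside $[i,j]$ lies between $j$ and $i$, so the moves never change $S$.
\end{example}

\begin{proposition}\label{prop:sd}
If $\MTub(G)$ is a semidistributive lattice, then $G$ is confluent.
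\end{proposition}

\begin{proof}
By semidistributivity, for each cover $x\lessdot y$ the set $\{z\le y:z\not\le x\}$ has a least element $\jmath(x,y)$. Let $x\lessdot y$ be a first edge of a $2$-face and $w\lessdot t$ the opposite edge. Since $y\wedge w=x$, we have $\jmath(w,t)\le\jmath(x,y)$. Then $\jmath(w,t)\le y$ and $\jmath(w,t)\not\le x$, so equality holds. Thus $\jmath$ is constant on shards. Its value on an irreducible edge is the head of that edge, so there are at least $N$ shards by Lemma~\ref{lem:count}. There are $N$ terminal types, so each shard contains exactly one.
\end{proof}

\emph{From here until Theorem~\ref{thm:main}, the graph $G$ is confluent.}

\begin{definition}
Let $T$ be a tube with span $[\alpha,\beta]$, where $\alpha<\beta$. Its \emph{left arm} $A(T)$ consists of $\alpha$ and the vertices that $\alpha$ separates from $\beta$ in $T$. Its \emph{right arm} $B(T)$ consists of $\beta$ and the vertices that $\beta$ separates from $\alpha$ in $T$. The two arms are disjoint.
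\end{definition}

\begin{lemma}\label{lem:label}
Let $T=\ell(S;i,j)$ have span $I$. Then $I$ is the smallest interval such that $i$ and $j$ lie in one component of $S\cap I$. Moreover $i\in A(T)$, $j\in B(T)$, and $T=S\cap I$.
\end{lemma}

\begin{proof}
Let $I=[\alpha,\beta]$ now denote any inclusion-minimal interval with the stated property, and let $T$ be the component of $S\cap I$ containing $i$ and $j$. Moves at vertices outside $I$ lead to $(T;i,j)$. By minimality, $T$ has span $I$, and each of $\alpha,\beta$ either is a mark or separates $i$ from $j$ in $T$.

If $\alpha=i$ or $\beta=j$, it follows at once that the label is $T$, with $i\in A(T)$ and $j\in B(T)$. Otherwise $(T;i,j)$ moves to both $(T;\alpha,j)$ and $(T;i,\beta)$. The label of the latter contains $\beta$, because $\beta$ remains a mark under all further moves. So the move at $\beta$ cannot delete $\beta$ from the former. Hence $\beta$ separates $\alpha$ from $j$, and the label is $T$. Symmetrically, $\alpha$ separates $i$ from $\beta$. Since $I$ is the span of the label, the minimal interval is unique.

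It remains to show that $T=S\cap I$. Suppose that $b\in(S\cap I)\setminus T$. Put $T_1=\ell(S;\alpha,b)$ and $T_2=\ell(S;b,\beta)$, both of which contain $b$. If $\beta$ separated $\alpha$ from $b$ in $S$, we would have $T_1=\ell(S;\alpha,\beta)=T$. So it does not, and $\beta\notin T_1$. The span of $T_1$ therefore does not contain $I$, which means that $\max T_1<\beta$. Symmetrically, $\min T_2>\alpha$. The tube $T\cup T_1$ joins $b$ to $\beta$ and has no vertex above $\beta$, so $\max T_2=\beta$. Now $T_2$ joins $b$ to $\beta$ inside $S\cap I$, contradicting $b\notin T$.
\end{proof}

\begin{corollary}\label{cor:span}
If $R\subseteq S$ are tubes and $R$ has span $I$, then $S\cap I$ is a tube. In particular, the span of a tube is a tube.
\end{corollary}

\begin{proof}
If $|R|\ge2$, then $S\cap I=\ell(S;\min R,\max R)$.
\end{proof}

Call an interval of $[n]$ \emph{solid} if its consecutive elements are adjacent in $G$.

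\begin{lemma}\label{lem:arms}
The arms $A(T)$ and $B(T)$ are solid intervals. If $i\in A(T)$ and $j\in B(T)$, then $i<j$ and $\ell(T;i,j)=T$.
\end{lemma}

\begin{proof}
Let $T$ have span $[\alpha,\beta]$, and write $A(T)=\{v_0<\dots<v_r\}$. Each $(T;v_s,\beta)$ has label $T$, by the move at $\alpha=v_0$ when $s>0$. If $v\in T$ and $v<v_s$, the move at $v$ cannot delete $v$. So $v$ separates $v_s$ from $\beta$ and $\ell(T;v,\beta)=T$, whence $v\in A(T)$ by Lemma~\ref{lem:label}. Thus $A(T)$ is an initial segment of $T$, and the distance in $T$ from $v_s$ to $\beta$ increases strictly with $s$. For $s>0$, every neighbor of $v_s$ in $T$ lies in $A(T)$. A shortest path from $v_s$ to $\beta$ must therefore begin with the edge to $v_{s-1}$.

In particular $A(T)$ is a tube, and so is its span $[\alpha,v_r]$. If the two differ, some $v\in[\alpha,v_r]\setminus T$ is adjacent to $T$. The move at $v$ shows that $(T\cup\{v\};v_r,\beta)$ has label $T$. By Lemma~\ref{lem:label} this label contains $v$, a contradiction. So $A(T)$ is a solid interval, and symmetrically so is $B(T)$.

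The arms are disjoint intervals, so $i<j$. A path in $T$ from $i$ to $j$ extends to $\beta$ inside $B(T)$, so it contains $\alpha$. Similarly it contains $\beta$. Lemma~\ref{lem:label} now gives $\ell(T;i,j)=T$.
\end{proof}

\begin{corollary}\label{cor:norepeat}
No directed path in the graph of $P_G$ has two edges with the same label.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:top}, the vertex of $T$ at which $h$ is largest weakly decreases along a directed path. At an edge labeled $T$ it passes from $B(T)$ to $A(T)$, and this can happen only once.
\end{proof}

Fix a total order $<$ on labels in which shorter spans come first and, among labels with the same span, larger tubes come first.

\begin{lemma}\label{lem:rank}
If $U$ labels an outer edge and $T$ labels a middle edge of a $2$-face, then $U<T$.
\end{lemma}

\begin{proof}
Let the face have type $(S;a,b,c)$. By symmetry, assume that $U=\ell(S;a,b)$. The span $I$ of $T$ contains $[a,c]$, and $S\cap I$ is a tube by Corollary~\ref{cor:span}. So the span of $U$ is contained in $I$. We are done unless it equals $I$, in which case $U=S\cap I$ contains $b$ and $c$. Then the move at $c$ does not delete $c$, so $c$ separates $a$ from $b$. The middle edge therefore has type $(S\setminus b;a,c)$, and $T\subsetneq U$.
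\end{proof}

\section{Lattice and congruences}\label{sec:lattice}

We recall Day's doubling of a nonempty order-convex subset $C$ of a finite lattice $L$ \cite{Day92}. Replace each $x\in C$ by a cover $x^-\lessdot x^+$, and write $x^-=x^+=x$ for $x\notin C$. Replace a cover $x\lessdot y$ of $L$ by the two covers $x^-\lessdot y^-$ and $x^+\lessdot y^+$ if $x,y\in C$, and by $x^+\lessdot y^-$ otherwise. The result is the Hasse diagram of a lattice $L[C]$. A finite lattice is congruence uniform if and only if it arises from the one-element lattice by doubling intervals, and such lattices are semidistributive \cite{Day79}.

Edge labelings like the one below were used in \cite{CLM,Rea03} to show that a given lattice arises by doublings. We need a version that does not assume the lattice property.

\begin{lemma}\label{lem:doubling}
Let $D$ be a finite acyclic directed multigraph with a unique source, whose edges have labels in a totally ordered set. Suppose that:
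\begin{enumerate}
\item[(a)] no directed path repeats a label;
\item[(b)] any two edges with a common tail (respectively head) are the first (respectively last) edges of two directed paths with the same endpoints and with label sequences $s,\dots,t$ and $t,\dots,s$, where $s\ne t$ and all omitted labels exceed both $s$ and $t$.
\end{enumerate}
Then $D$ is the Hasse diagram of a lattice that arises from the one-element lattice by doubling convex sets, with one doubling for each label that occurs.
\end{lemma}

\begin{proof}
We induct on the number of labels. If there are none, $D$ is a point. Otherwise let $z$ be the largest label. By (a) and (b), the edges labeled $z$ are pairwise disjoint. Write them as $x^-\to x^+$ for $x$ in an index set $C$, and put $x^-=x^+=x$ for every other vertex.

Apply (b) to a pair of edges one of which is labeled $z$. There can be no omitted labels. So for $x\in C$, every other edge leaving $x^-$ has the form $x^-\to y^-$ with $y\in C$, and it has a \emph{twin} $x^+\to y^+$ with the same label. Dually, for $y\in C$, every other edge entering $y^+$ is such a twin. Twins are unique, because edges with a common tail or head have distinct labels.

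Form $D'$ by contracting the edges labeled $z$ and merging twins. The edges of $D'$ leaving $x$ correspond to the edges of $D$ leaving $x^+$, and those entering $x$ correspond to those entering $x^-$. Hence $D'$ has a unique source and satisfies (b). Every directed walk in $D'$ lifts to $D$ after inserting edges labeled $z$, so $D'$ is acyclic and satisfies (a). By induction, $D'$ is the Hasse diagram of a lattice $L$.

By (a), $D$ has no directed path from $x^+$ to $y^-$ with $x,y\in C$. It follows that $C$ is convex in $L$, and that each edge of $D'$ with both ends in $C$ comes from a pair of twins. Thus $D$ is the Hasse diagram of $L[C]$.
\end{proof}

\begin{proposition}\label{prop:cu}
$\MTub(G)$ is a congruence uniform lattice.
\end{proposition}

\begin{proof}
Corollary~\ref{cor:norepeat} and Lemma~\ref{lem:rank} give the hypotheses of Lemma~\ref{lem:doubling}, so $\MTub(G)$ arises by $N$ doublings. Doubling $C$ increases the number of elements of in-degree one by the number of minimal elements of $C$. The final number is $N$ by Lemma~\ref{lem:count}, so each $C$ has one minimal element. Dually it has one maximal element, and so it is an interval.
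\end{proof}

\begin{definition}
The \emph{forcing order} $\prec$ on labels is generated by the relations $U\prec T$, where $U$ labels an outer edge and $T$ labels a middle edge of some $2$-face.
\end{definition}

This is a partial order by Lemma~\ref{lem:rank}. By Proposition~\ref{prop:forcing}, the congruences of $\MTub(G)$ correspond to the order ideals $\ci$ of $\prec$. The congruence $\theta_\ci$ contracts exactly the edges whose labels are not in $\ci$.

\section{Straightening map}\label{sec:straight}

A shard can bend where it crosses another shard. In this section we change the fan so that a shard $T$ bends only along shards $U\prec T$. The next example shows why this is needed.

\begin{example}\label{ex:bend}
Let $G$ have edges $\{1,2\}$ and $\{1,3\}$. The shard labeled $\{1,2,3\}$ is the bent line $\max(h_1,h_2)=h_3$. It is minimal for $\prec$, so there is a congruence that contracts all other shards. The cones in one of its two classes have a nonconvex union, so no deformation of $P_G$ realizes it. In the coordinates $\big(h_1-h_2,\ \max(h_1,h_2)-h_3\big)$ this shard becomes straight.
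\end{example}

For a label $T$, put
\[
\phi_T=m_{A(T)}-m_{B(T)}.
\]
This function is linear on each cone of $\cn_G$. By Lemma~\ref{lem:label}, it equals $h_i-h_j$ on both maximal cones adjacent to a wall with type $(S;i,j)$ and label $T$.

\begin{definition}
For $k\in[n-1]$ let $T_k=\ell([n];k,k+1)$. The \emph{straightening map} is
\[
\Phi=(\phi_{T_1},\dots,\phi_{T_{n-1}})\colon V\longrightarrow\R^{n-1}.
\]
\end{definition}

\begin{lemma}\label{lem:fan}
The map $\Phi$ is a homeomorphism that takes $\cn_G$ to a complete simplicial fan $\cf_G$. For an edge $e\colon x\to y$ of type $(S;i,j)$, let $\nu_e$ be the linear form that agrees with $(h_i-h_j)\circ\Phi^{-1}$ on the cone of $y$ in $\cf_G$. Then there is a vector $\omega$ with $\nu_e(\omega)>0$ for all $e$.
\end{lemma}

\begin{proof}
Use the coordinates $d_k=h_k-h_{k+1}$ on $V$, and let $E$ be the set of $k$ for which $\{k,k+1\}$ is an edge of $G$. For $k\in E$ we have $\phi_{T_k}=d_k$. For $k\notin E$, the arms of $T_k$ are solid intervals containing $k$ and $k+1$ respectively. So
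\[
\phi_{T_k}-d_k=(m_{A(T_k)}-h_k)-(m_{B(T_k)}-h_{k+1})
\]
depends only on the coordinates indexed by $E$. This triangular form shows that $\Phi$ is a homeomorphism. It is linear on each cone, which gives the first claim.

Take $\omega_k=1$ for $k\in E$ and $\omega_k=M$ for $k\notin E$. If $M$ is large, every linear piece of every $d_k\circ\Phi^{-1}$ is positive at $\omega$. Since $h_i-h_j=d_i+\dots+d_{j-1}$, the second claim follows.
\end{proof}

The form $\nu_e$ vanishes on the wall of $e$ and is positive in the interior of the cone of $y$. Let $f$ be a function that is linear on each cone of $\cf_G$, and let $f_x$ be its linear piece on the cone of $x$. The \emph{bend} $b_e(f)$ at $e\colon x\to y$ is defined by
\[
f_y-f_x=b_e(f)\,\nu_e .
\]
We will show that $\phi_T\circ\Phi^{-1}$ bends only at labels $U\preceq T$. The relations that we need in the forcing order come from the following lemma.

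\begin{lemma}\label{lem:solid}
Let $R$ be a label and $W\subseteq R$ a solid interval. Then $W\preceq R$ in each of the following cases:
\begin{enumerate}
\item $\min W=\min R$ and $W\not\subseteq A(R)$;
\item $\max W=\max R$ and $W\not\subseteq B(R)$;
\item $R$ is a solid interval and $|W|\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), let $R$ have span $[\alpha,\beta]$ and let $W=[\alpha,w]$. We may assume that $w<\beta$. Since $w\notin A(R)$ and $W$ is connected, neither $\alpha$ nor $\beta$ separates the other two of $\alpha,w,\beta$ in $R$. So a face of type $(R;\alpha,w,\beta)$ has a middle edge labeled $R$ and an outer edge labeled $\ell(R;\alpha,w)=W$. Case (2) is symmetric. The arms of a solid interval are singletons, so (3) follows from (1) and (2).
\end{proof}

\begin{proposition}\label{prop:straight}
For every label $T$, the function $\phi_T\circ\Phi^{-1}$ has bend zero at every edge whose label $U$ satisfies $U\not\preceq T$.
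\end{proposition}

\begin{proof}
Call a function $\phi$ on $V$ \emph{$T$-flat} if it is linear on each cone and $\phi\circ\Phi^{-1}$ has bend zero at all such edges. These functions form a vector space, which contains the $U$-flat functions for all $U\preceq T$.

Suppose that $W_1,W_2$ are intersecting solid intervals with $W_1\cup W_2\preceq T$. We claim that $m_{W_1}-m_{W_2}$ is $T$-flat. This function depends only on the coordinates indexed by $E$, which $\Phi$ preserves. So it bends at the same edges before and after composition with $\Phi^{-1}$. By Lemmas~\ref{lem:top} and~\ref{lem:label}, each of these edges is labeled by a subinterval of $W_1$ or $W_2$. Lemma~\ref{lem:solid}(3) proves the claim.

We now induct along $\prec$. Let $T$ have span $[\alpha,\beta]$ and arms $A,B$. If $A\cup B=[\alpha,\beta]$, then $T=T_k$ for $k=\max A$, by Lemma~\ref{lem:arms}. In this case $\phi_T\circ\Phi^{-1}$ is a coordinate function and we are done.

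Otherwise, call $p\in[\alpha,\beta]\setminus(A\cup B)$ a \emph{pivot} if $T\cup\{p\}$ is a tube. Pivots exist because $[\alpha,\beta]$ is a tube. Whether or not a pivot $p$ lies in $T$, a face of type $(T\cup\{p\};\alpha,p,\beta)$ has a middle edge of type $(T;\alpha,\beta)$. So its outer labels precede $T$. Let $p$ be the smallest pivot, and put
\[
S=T\cup\{p\},\qquad T'=\ell(S;\alpha,p)\prec T,\qquad T''=\ell(S;p,\beta)\prec T.
\]
Then
\[
\phi_T=\phi_{T'}+\phi_{T''}+\big(m_A-m_{A(T')}\big)+\big(m_{B(T')}-m_{A(T'')}\big)+\big(m_{B(T'')}-m_B\big).
\]
The first two terms are $T$-flat by induction. Each bracket involves two solid intervals with a common element, namely $\alpha$, $p$ and $\beta$ respectively. By the claim, it suffices to show for each bracket that the two intervals are equal or that their union $W$ satisfies $W\preceq T$.

In the first bracket both intervals begin at $\alpha$ and lie below $p$, so both are contained in $T\cap T'$. If they differ, Lemma~\ref{lem:solid}(1) applies to the longer one, with $R=T$ or $R=T'$. The third bracket is symmetric.

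For the second bracket, put $q=\max T'$ and $A(T'')=[r,s]$. Then $r\le p\le s$, and
\[
T'=S\cap[\alpha,q],\qquad T''=S\cap[r,\beta].
\]
Since $p$ is the smallest pivot, every element of $S$ below $p$ lies in $A$. Such an element is joined to $\alpha$ in $T'$ without passing through $q$. Hence $B(T')=[p,q]$.

(Case 1: $s\le q$.) The union $W=[r,q]$ is contained in $T'\cap T''$, with $\max W=\max T'$ and $\min W=\min T''$. If $B(T')\ne A(T'')$, then one of them does not contain $W$. Lemma~\ref{lem:solid} gives $W\preceq T'$ or $W\preceq T''$.

(Case 2: $s>q$.) Here $W=[r,s]$. Since $r$ separates $s$ from $\beta$ in $T''$, no path in $S\cap[r+1,\beta]$ joins $s$ to $\beta$. It follows that $s\notin B$, so $s\in T$ is a pivot. It also follows that the minimum of $\ell(T;s,\beta)$ is at most $r$. The left arm of this label is an interval containing $s$, so $W\subseteq T$. In particular $p\in T$ and $S=T$.

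Since $s$ is a pivot, $R=\ell(T;\alpha,s)$ satisfies $R\prec T$. The tube $T'\cup W$ has span $[\alpha,s]$, so $R=T\cap[\alpha,s]$. The vertex $p\in W$ is joined to $\alpha$ inside $T'$, which avoids $s$, so $p\notin B(R)$. Lemma~\ref{lem:solid}(2) gives $W\preceq R\prec T$.
\end{proof}

\begin{corollary}\label{cor:flat}
Let $T$ and $U$ be the two labels of the outer edges of a $2$-face. If $U\not\prec T$, then the walls in $\cf_G$ of the two outer edges labeled $T$ lie in a common hyperplane.
\end{corollary}

\begin{proof}
Consider the side whose first edge $e_0$ is labeled $T$, and let $e$ be the opposite edge. No later label on this side is $\preceq T$. So $\phi_T\circ\Phi^{-1}$ has the same linear piece at the head of $e_0$ as at the head of $e$. These pieces are $\nu_{e_0}$ and $\nu_e$.
\end{proof}

\section{Polytopes for the lattice quotients}\label{sec:polytopes}

We next attach a function to each shard. These functions play the role of the shard polytopes of \cite{PPR}, although we do not claim that they are convex.

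\begin{lemma}\label{lem:basis}
For every label $T$ there is a function $g_T$, linear on each cone of $\cf_G$, whose bend is positive at every edge labeled $T$ and zero at every edge with label $U\not\preceq T$.
\end{lemma}

\begin{proof}
For any $f$ that is linear on each cone, the sum of $b_e(f)\nu_e$ is the same along the two sides of a $2$-face. The forms of the two last edges are linearly independent, so the bends at these edges are determined by the other bends in the face. By induction on the head of an edge, all bends of $f$ are determined by those at the $N$ irreducible edges. The fan $\cf_G$ is simplicial with $N+n-1$ rays, so the space of such $f$ modulo linear forms has dimension $N$. Hence the bends at the irreducible edges can be prescribed arbitrarily.

Let $g_T$ have bend $1$ at irreducible edges labeled $T$ and bend $0$ at the other irreducible edges, and write $b_e=b_e(g_T)$. Let $e$ be an edge with label $U\not\prec T$. We show by induction on the head of $e$ that $b_e>0$ if $U=T$ and that $b_e=0$ otherwise.

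We may assume that $e$ is not irreducible. Then there is a $2$-face with sides $e_0,\dots,e'$ and $e'_0,\dots,e$. The edge $e_0$ is labeled $U$, and $e'_0,e'$ have a common label $U'$. The middle labels lie above $U$, so none of them is $\preceq T$, and their bends vanish by induction. Therefore
\begin{equation}\label{eq:balance}
b_{e_0}\nu_{e_0}+b_{e'}\nu_{e'}=b_{e'_0}\nu_{e'_0}+b_e\nu_e .
\end{equation}
Evaluate this at a point $u$ in the relative interior of the wall of $e'$. We have $\nu_{e'}(u)=0$ and $\nu_e(u)>0$. We also have $b_{e'_0}\nu_{e'_0}(u)=0$. Indeed, if $U\not\prec U'$, then $\nu_{e'_0}(u)=0$ by Corollary~\ref{cor:flat}. If $U\prec U'$, then $U'\not\preceq T$, and $b_{e'_0}=0$ by induction.

Modulo the linear span of the cone of the $2$-face, the walls of $e_0,e',e,e'_0$ become four rays in a plane, in this cyclic order. The relations $U\prec U'$ and $U'\prec U$ cannot both hold. So by Corollary~\ref{cor:flat}, one of the pairs $\{e_0,e\}$ and $\{e'_0,e'\}$ is antipodal. The angle from $e_0$ to $e'$ along their side is thus less than $\pi$, and $\nu_{e_0}(u)>0$. Now \eqref{eq:balance} shows that $b_e$ is a positive multiple of $b_{e_0}$, which completes the induction.
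\end{proof}

\begin{theorem}\label{thm:main}
For any connected graph $G$, conditions \textup{(1)--(3)} of Theorem~B are equivalent. When they hold, every congruence is realized by a deformation of $P_G$ itself if and only if $G$ contains all edges of $P_n$.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:sd} gives (1)$\Rightarrow$(2), and (3)$\Rightarrow$(1) holds because congruence uniform lattices are semidistributive. Assume (2). By Proposition~\ref{prop:cu}, only the polytopes remain to be constructed.

As in \cite{PS}, we use weights that decrease rapidly along the forcing order. Let $\rho(T)$ be the position of $T$ in the total order $<$. For an order ideal $\ci$ and a small $\varepsilon>0$, put
\[
f_\ci=\sum_{T\in\ci}\varepsilon^{\rho(T)}g_T .
\]
Only terms with $T\succeq U$ bend at an edge labeled $U$. If $U\notin\ci$, there are no such terms. If $U\in\ci$, the term $T=U$ dominates and the bend is positive. So $f_\ci$ is convex, and it is the support function of a polytope $Q_\ci$. Two maximal cones of $\cf_G$ lie in the same domain of linearity exactly when they are connected through walls of bend zero, that is, when they are congruent under $\theta_\ci$.

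The ideal of all labels gives a polytope $\widetilde P_G$ with normal fan $\cf_G$. Its edge vectors are positive multiples of the forms $\nu_e$, so the vector $\omega$ of Lemma~\ref{lem:fan} orients it as required. Each $Q_\ci$ is a deformation of $\widetilde P_G$ that realizes $\theta_\ci$. This proves (3).

If $G$ contains $P_n$, then $\Phi$ is linear and identifies $\cf_G$ with $\cn_G$. So the $Q_\ci$ are deformations of $P_G$. Conversely, suppose that $\{k,k+1\}$ is not an edge. Then $T_k=[\alpha,\beta]$ is the union of its arms and has at least three vertices. If $T_k$ labeled a middle edge in a face of type $(S;a,b,c)$, then $a\in A(T_k)$, $c\in B(T_k)$, and $b$ would lie in one of the arms. By Lemma~\ref{lem:arms}, $T_k$ would also label an outer edge, contradicting Lemma~\ref{lem:rank}. So $\{T_k\}$ is an order ideal, and by Corollary~\ref{cor:norepeat} its quotient has two elements. A deformation of $P_G$ realizing it would be a segment, and all walls of $\cn_G$ labeled $T_k$ would lie in one hyperplane. But the walls of types $(T_k;k,k+1)$ and $(T_k;\alpha,\beta)$ span different hyperplanes.
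\end{proof}

\section{Quotients of \texorpdfstring{$\MTub(C_n)$}{MTub(Cn)}}\label{sec:cycle}

Let $n\ge3$. For the cycle we can replace the functions $g_T$ by explicit polytopes. The labels are the intervals $[i,j]$ with $i<j$, and the tubes
\[
E_{p,q}=[n]\setminus[p,q]\qquad(2\le p\le q\le n-1).
\]
The forcing relation is computed in \cite[\S9]{ABH} in terms of join irreducible elements. In terms of tubes it takes the following form.

\begin{lemma}\label{lem:cycleorder}
The relations of the forcing order for $C_n$ are exactly:
\begin{itemize}
\item $[i,j]\preceq[i',j']$ when $[i,j]\subseteq[i',j']$;
\item $E_{p,q}\preceq E_{p',q'}$ when $[p,q]\subseteq[p',q']$;
\item $[i,j]\prec E_{p,q}$ when $j\le q$ or $i\ge p$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply Example~\ref{ex:cycle} to a face of type $(S;a,b,c)$. If $[a,c]\subseteq S$, the outer labels are $[a,b]$ and $[b,c]$. The middle labels are $[a,c]$ and, when $S=[n]$, also $E_{b,b}$. Otherwise $S=E_{p,q}$ with $a<p\le q<c$. If $b<p$, the outer labels are $[a,b]$ and $E_{p,q}$, and the middle label is $E_{b,q}$. If $b>q$, the outer labels are $E_{p,q}$ and $[b,c]$, and the middle label is $E_{p,b}$. The stated list is the transitive closure of these relations.
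\end{proof}

Put $Q_{[i,j]}=\Delta_{[i,j]}$. For $T=E_{p,q}$, let $Q_T$ be the convex hull of the points $\mathbf e_u+\mathbf e_v$, where $u$ and $v$ lie in different blocks of the partition of $[n]$ into $[1,p-1]$, $[p,q]$ and $[q+1,n]$. This is the polytope of a rank two matroid with three parallel classes.

\begin{theorem}\label{thm:cycle}
For every order ideal $\ci$ of the forcing order and all positive numbers $c_T$, the Minkowski sum $\sum_{T\in\ci}c_TQ_T$ is a deformation of $P_{C_n}$ that realizes $\theta_\ci$.
\end{theorem}

\begin{proof}
Here $\Phi$ is linear, so we work in $\cn_{C_n}$. It suffices to show that the support function of each $Q_T$ is linear on the cones, has positive bend at the edges labeled $T$, and has nonzero bend only at labels $U\preceq T$. By Lemma~\ref{lem:top}, for a tube $R$ the bend of $m_R$ at an edge of type $(S;i,j)$ is $1$ if $\{i,j\}\subseteq R\subseteq S$ and $0$ otherwise. This settles the case where $T$ is an interval.

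Let $T=E_{p,q}$. The support function of $Q_T$ is the sum of the two largest of the maxima of $h$ over the three blocks. It therefore equals
\[
m_{[1,q]}+m_{[p,n]}+m_T-m_{[n]},
\]
and all four subscripts are tubes. Consider an edge of type $(S;i,j)$. If $S=[n]$, the bend is $1$ when $i$ and $j$ lie in the same block, and $0$ otherwise. In the first case the label $[i,j]$ precedes $T$. If $S\ne[n]$, the last term contributes nothing. The first two terms contribute only at labels $[i,j]$ with $j\le q$ or $i\ge p$. The third contributes only when $\{i,j\}\subseteq T\subseteq S$. Then the label is either an interval inside one block or the tube $S\preceq T$. Finally, every edge labeled $T$ has $S=T$, so its bend is positive.
\end{proof}

When $\ci$ consists of all intervals, the sum is the associahedron, and we recover the Tamari quotient of \cite{ABH}.

\begin{corollary}\label{cor:count}
The number of congruences of $\MTub(C_n)$ is as stated in Theorem~A. For $n=3,4,5,6$ it is $7,24,80,264$.
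\end{corollary}

\begin{proof}
There are $\Cat_n$ order ideals $\cj$ consisting only of intervals. For each, the set
\[
Z=\{b\in[2,n-1]:[1,b],[b,n]\in\cj\}
\]
is a possibly empty interval, say of size $s$. By Lemma~\ref{lem:cycleorder}, extending $\cj$ by labels $E_{p,q}$ amounts to choosing an order ideal of nonempty subintervals $[p,q]$ of $Z$. There are $\Cat_{s+1}$ choices.

Encode $\cj$ by the weakly increasing sequence $r_i=\max\big(\{i\}\cup\{j:[i,j]\in\cj\}\big)$. Suppose that $[1,n]\notin\cj$ and that $Z=[u,v]$ is nonempty. This means that $r_1=v$, that $r_u=n$, and that $r_2,\dots,r_{u-1}$ is an arbitrary weakly increasing sequence in $[v,n-1]$. There are $\binom{n-2-s}{u-2}$ such sequences. Summing over $u$ gives $2^{n-2-s}$ ideals for each $s\in[1,n-2]$. The unique $\cj$ containing $[1,n]$ has $s=n-2$. So the total is
\[
\Cat_n+(\Cat_{n-1}-1)+\sum_{s=1}^{n-2}2^{n-2-s}(\Cat_{s+1}-1),
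\]
which simplifies to the stated formula.
\end{proof}

\begin{theorem}\label{thm:bent}
Let $n\ge4$. In every complete fan in $\R^{n-1}$ combinatorially equivalent to $\cn_{C_n}$, some shard is not contained in a hyperplane. There is no finite-dimensional algebra $\Lambda$ with $\MTub(C_n)\cong\tors\Lambda$.
\end{theorem}

\begin{proof}
The edges at the minimum of $\MTub(C_n)$ have the labels $[k,k+1]$. We claim that one cannot assign vectors $v(T)$ to the labels so that:
\begin{enumerate}
\item[(i)] the vectors $v([k,k+1])$ form a basis;
\item[(ii)] in each $2$-face, the vector of each middle label is a linear combination of the vectors of the two outer labels, with both coefficients nonzero.
\end{enumerate}
Indeed, the faces of type $([n];1,k,k+1)$ show inductively that $v([1,n-1])$ has a nonzero coordinate on $v([1,2])$. By the face of type $([n];1,n-1,n)$, so does $v(E_{n-1,n-1})$. By the face of type $([n];n-2,n-1,n)$, that coordinate is zero. This proves the claim.

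Suppose that every shard of a fan lies in a hyperplane, and let $v(T)$ be a normal vector. Then (i) holds because the cone of the minimum is simplicial. Modulo the span of the cone of a $2$-face, the four outer walls form two lines, and each middle wall is a ray on neither line. This gives (ii), a contradiction.

For the second statement we use the brick labeling of a finite lattice $\tors\Lambda$ \cite[\S\S3--4]{DIRRT}. The covers of the minimum are labeled by the simple modules. In a polygon, opposite edges carry the same brick, and each middle brick has a filtration by the two outer bricks in which both occur. Dimension vectors of bricks would therefore satisfy (i) and (ii).
\end{proof}

\section{A quotient that is not polytopal}\label{sec:counter}

In this section we write sets of vertices as strings.

\begin{theorem}\label{thm:counter}
Let $G$ be the graph on $[4]$ with edges $12$, $13$, $14$ and $23$. Then $\MTub(G)$ is a lattice, and it has a quotient whose Hasse diagram is not the graph of a polytope.
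\end{theorem}

\begin{proof}
The graph $G$ is \emph{left-filled}: if $ik$ is an edge and $i<j<k$, then $ij$ is an edge. For such graphs $\MTub(G)$ is a lattice \cite{BM}.

The only marked tube with two terminal forms is $(1234;3,4)$, which reduces to both $134$ and $1234$. Call the resulting shard $\gamma$, and name the other six shards by their terminal tubes. The $2$-faces with middle edges are as follows.
\[
\begin{array}{l|l|l}
\text{type}&\text{outer shards}&\text{middle shards}\\ \hline
(123;1,2,3),\ (1234;1,2,3)&12,\ 23&123,\ 13\\
(124;1,2,4)&12,\ 124&14\\
(134;1,3,4)&13,\ \gamma&14\\
(1234;1,2,4)&12,\ \gamma&\gamma\\
(1234;1,3,4)&123,\ \gamma&124\\
(1234;2,3,4)&23,\ \gamma&\gamma,\ 124
\end{array}
\]
By Proposition~\ref{prop:forcing}, there is a congruence that contracts exactly the shards $13$, $123$, $14$ and $124$. The three edges at the minimum lie in $12$, $23$ and $\gamma$. So the minimum of the quotient has degree three.

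Consider the contracted edge with tubing $\{13,134,1234\}$. The four other edges at its endpoints lie in $\gamma$, so the endpoints form a congruence class. Two of these four edges have type $(1234;2,4)$, and their far ends are joined by an edge in the shard $13$. The other two lie in the pentagon of type $(134;1,3,4)$, whose remaining edges lie in the shards $13$ and $14$. So their far ends are congruent as well, and the class has degree at most two in the quotient. A polytope with a vertex of degree at most two has dimension at most two, and so has no vertex of degree three.
\end{proof}

\section{Future Work}

Theorem~\ref{thm:counter} rules out an extension of Theorem~\ref{thm:main} to all lattices of maximal tubings, but it does not tell us which quotients are polytopal when $\MTub(G)$ is not semidistributive. We have not settled this. In particular, we do not know whether every semidistributive quotient of such a lattice is polytopal.

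The construction of the straightening map uses the structure of tubes in an essential way. It is natural to ask whether the conclusion holds for every congruence uniform lattice whose Hasse diagram is the oriented graph of a simple polytope. By the argument of Section~\ref{sec:polytopes}, the main task would be to find a fan with the property in Corollary~\ref{cor:flat}.

\end{document}
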